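\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bpsi}{\boldsymbol\psi}

\begin{document}

\title[Skin friction bounds for compressible flows]{Skin friction bounds for 3D viscous compressible flows with adiabatic exponent $\gamma>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonstationary three dimensional motions of a viscous barotropic gas with the no-slip condition are studied. For the plane Couette flow it is proved that the mean shear stress on the wall is at most $c(\varrho_*U^2+\mu U/h)$. Here $\varrho_*$ is the stagnation density determined by the wall speed $U$ and the mean wall pressure, and $c$ is independent of the Reynolds and Mach numbers. For a bounded domain it is proved that, as the viscosity vanishes, the relative energy with respect to a smooth Euler flow is at most of the order of the cube of the slip velocity. No uniform bound on the density is assumed. The range $\gamma>3/2$ includes the monoatomic gas.
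\end{abstract}

\maketitle

\section{Introduction}

Let a viscous gas with density $\varrho\geq0$, velocity $\bu$, and momentum $\bmm=\varrho\bu$ fill a domain $\Omega$. Its motion obeys the equations
\begin{subequations}\label{ns}
\begin{gather}
\partial_t\varrho+\dv\bmm=0,\label{mass}\\
\partial_t\bmm+\dv(\varrho\bu\otimes\bu)+\nabla p=\dv\mathbb S,\\
\bu=\mathbf b\quad\text{on }\partial\Omega,
\end{gather}
\end{subequations}
where
$$
\mathbb S=\mu\big(\nabla\bu+\nabla\bu^\top+(\nu_0-\tfrac23)\dv\bu\,\mathbb I\big),\qquad p=a\varrho^\gamma .
$$
Here $\mu>0$ and $a>0$, while the numbers $\nu_0\geq0$ and $\gamma>3/2$ are fixed. Two configurations are considered.
\begin{itemize}
\item[(C)] The Couette flow: $\Omega=(\mathbb R/L\mathbb Z)^2\times(0,h)$ and $\mathbf b=Ux_3h^{-1}\mathbf e_1$ with $U>0$. We put $\Gamma=\{x_3=0\}$.
\item[(B)] A closed vessel: $\Omega\subset\mathbb R^3$ is a bounded domain with smooth boundary and $\mathbf b=0$. We put $\Gamma=\partial\Omega$.
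\end{itemize}
In both cases $\Gamma$ is at rest. The mass, the energy, and the dissipation are
$$
M=\int_\Omega\varrho\,dx,\quad E(t)=\int_\Omega\Big(\frac{|\bmm|^2}{2\varrho}+H(\varrho)\Big)dx,\quad D(T)=\int_0^T\!\!\int_\Omega\mathbb S:\nabla\bu\,dxdt,
$$
where $H=a\varrho^\gamma/(\gamma-1)$. For a Lipschitz vector field $\bxi(t,x)$ set
\begin{equation}\label{W}
W_T(\bxi)=\int_0^T\!\!\int_\Omega\big(\bmm\cdot\partial_t\bxi+(\varrho\bu\otimes\bu+p\,\mathbb I-\mathbb S):\nabla\bxi\big)dxdt-\Big[\int_\Omega\bmm\cdot\bxi\,dx\Big]_0^T .
\end{equation}
For a smooth solution, $W_T(\bxi)$ is the integral over $(0,T)\times\partial\Omega$ of the scalar product of $\bxi$ with the force that the gas exerts on the wall.

We call $(\varrho,\bu)$ a weak solution if the following holds for every $T>0$. The functions $\varrho$, $\bmm$ are weakly continuous in time with values in $L^1(\Omega)$, and
$$
\varrho|\bu|^2+p\in L^\infty(0,T;L^1(\Omega)),\qquad \bu-\mathbf b\in L^2(0,T;W^{1,2}_0(\Omega)).
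$$
Equation \eqref{mass} holds weakly for test functions in $C^1([0,T]\times\bar\Omega)$. Finally, $W_T(\bxi)=0$ whenever $\bxi$ vanishes on $\partial\Omega$, and
\begin{equation}\label{energy}
E(T)+D(T)\leq E(0)-W_T(\mathbf b).
\end{equation}
The same definition is used for the artificial pressure
\begin{equation}\label{art}
p=a\varrho^\gamma+\epsilon\varrho^q,\qquad \epsilon\geq0,\quad q\geq3,
\end{equation}
in which case $\epsilon\varrho^q/(q-1)$ is added to $H$.

\begin{definition}\label{adm}
A weak solution of \eqref{ns} is admissible if there are weak solutions $(\varrho_n,\bu_n)$, with the same $\mu$, $\mathbf b$ and with pressures $p_n$ of the form \eqref{art}, such that $E_n(0)\to E(0)$ and for every $T>0$:
\begin{itemize}
\item[1.] $\varrho_n\in L^\infty(0,T;L^3(\Omega))$, no uniform bound being required;
\item[2.] $\bu_n\to\bu$ weakly in $L^2(0,T;W^{1,2}(\Omega))$;
\item[3.] $(\varrho_n,\bmm_n)(t)\to(\varrho,\bmm)(t)$ weakly in $L^1(\Omega)$ for all $t\in[0,T]$;
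\item[4.] $\bmm_n$, $\varrho_n\bu_n\otimes\bu_n$, $p_n$ converge weakly in $L^1((0,T)\times\Omega)$ to $\bmm$, $\varrho\bu\otimes\bu$, $p$.
\end{itemize}
\end{definition}

Constant sequences are allowed. Thus every strong solution is admissible, and so is every weak solution when $\gamma\geq3$. For $\gamma>3/2$, the artificial pressure method of Feireisl, Novotn\'y, and Petzeltov\'a, \cite{FNP,NS}, produces global admissible solutions for arbitrary data of finite energy. See \cite{CJN} for this method with nonzero boundary velocity.

For an incompressible fluid of density $\varrho$, the mean friction in the Couette flow is at most $c\varrho U^2$ at all large Reynolds numbers. Bounds of this form go back to Busse, \cite{Bu}, and Howard, \cite{Ho}. Doering \& Constantin, \cite{DC}, derived one directly from the Navier--Stokes equations by the background method; the later development is surveyed in \cite{FAW}. A related result for the inviscid limit is due to Vasseur \& Yang, \cite{VY1,VY2}. They showed that the energy by which the limit can depart from a smooth Euler flow, the so-called layer separation, is at most of order $A^3T$, where $A$ is the slip velocity.

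These arguments bound the convective flux near the wall by the dissipation. For a gas this flux carries the factor $\varrho$, for which no pointwise estimate is available. To our knowledge, neither result has had a compressible counterpart. Recent work on the compressible Couette flow, such as \cite{HLX,LWZ}, deals with small perturbations of the laminar state. The results of Sueur, \cite{Su}, and Bardos \& Nguyen, \cite{BN}, on the inviscid limit with the no-slip condition assume that certain boundary layer integrals tend to zero. Our aim is to establish both bounds for a gas.

In case (C) put $\bw_0=(1-x_3/h)\mathbf e_1$ and
$$
\Pi_T=\frac1{T|\Omega|}\int_0^T\!\!\int_\Omega(p+\varrho u_3^2)\,dxdt .
$$
The mean shear stress on $\Gamma$, the mean dissipation rate, and the mean wall pressure are
$$
\tau=\limsup_{T\to\infty}\frac{|W_T(\bw_0)|}{T|\Gamma|},\qquad
\varepsilon=\limsup_{T\to\infty}\frac{D(T)}{T|\Omega|},\qquad
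\Pi=\limsup_{T\to\infty}\Pi_T .
$$
The last name is justified by \eqref{W} with $\bxi=(1-x_3/h)\mathbf e_3$, which shows that $\Pi_T$ is the average normal stress on $\Gamma$ up to the terms at $t=0,T$. Set
$$
\varrho_*(\Pi,U)=\max\big\{(\Pi/a)^{1/\gamma},\ (U^2/a)^{1/(\gamma-1)}\big\}.
$$
Up to a factor depending on $\gamma$, this is the stagnation density of a stream with pressure $\Pi$ and speed $U$. At bounded Mach numbers it is comparable with the density $(\Pi/a)^{1/\gamma}$ that corresponds to the wall pressure.

\begin{thm}\label{T1}
Let $\gamma>3/2$. Every admissible solution in case {\rm(C)} satisfies
\begin{equation}\label{main1}
\tau+\frac{h\varepsilon}{U}\leq c\Big(\varrho_*(\Pi,U)\,U^2+\frac{\mu U}{h}\Big),
\end{equation}
where $c$ depends only on $\gamma$ and $\nu_0$.
\end{thm}

In case (B), let $(\bar\varrho,\bw)$ be a smooth solution of the Euler equations on $[0,T]\times\bar\Omega$, with pressure $a\bar\varrho^\gamma$, with $\bar\varrho>0$, and with $\bw$ tangent to $\Gamma$. Denote its mass and energy by $M_0$ and $E_0$. The relative energy is
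$$
\mathcal E(t)=\int_\Omega\Big(\frac12\varrho|\bu-\bw|^2+H(\varrho)-H'(\bar\varrho)(\varrho-\bar\varrho)-H(\bar\varrho)\Big)dx .
$$
Let $d(x)=\operatorname{dist}(x,\Gamma)$ and $\Omega_s=\{x\in\Omega:d(x)<s\}$. In case (C) put $d_0=h/2$. In case (B) fix $d_0>0$ such that $d$ is smooth and $|\nabla^2d|\leq1/(10d_0)$ in $\bar\Omega_{d_0}$.

\begin{thm}\label{T2}
Let $\gamma>3/2$. Consider admissible solutions in case {\rm(B)} such that $\mathcal E(0)\to0$ as $\mu\to0$. Put
$$
A=\max_{[0,T]\times\Gamma}|\bw|,\qquad \Pi_0=\frac1{|\Gamma|}\Big(\frac{E_0}{d_0}+\frac{\sqrt{M_0E_0}}{T}\Big).
$$
Then
\begin{equation}\label{main2}
\limsup_{\mu\to0}\Big(\sup_{t\leq T}\mathcal E(t)+D(T)\Big)\leq c\,\varrho_*(\Pi_0,A)\,A^3|\Gamma|\,Te^{GT}.
\end{equation}
Here $c$ depends only on $\gamma,\nu_0$, and $G=c(\Omega,\gamma)\sup_t\|\bw(t)\|_{C^1(\bar\Omega)}$.
\end{thm}

The right side of \eqref{main2} is determined by the Euler flow alone. In \eqref{main1} the wall pressure enters as an operating parameter. We do not estimate $\Pi$ in terms of the mass, and the inequality is empty if $\Pi=\infty$. The exponents $\gamma\leq3/2$, in particular that of air, are not covered.

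Both theorems will be deduced from one estimate of the tangential force on $\Gamma$. Put $Y=|\Gamma|T\,\Pi_T$ in case (C) and $Y=d_0^{-1}\int_0^T\int_\Omega(p+\varrho|\bu|^2)\,dxdt$ in case (B). For $\omega\subset\Omega$ put
$$
\mathcal M(\omega)=\int_\omega\big(|\bmm(0)|+|\bmm(T)|\big)dx .
$$

\begin{thm}\label{T3}
Let $\gamma>3/2$, and let $(\varrho,\bu)$ be a weak solution with pressure \eqref{art} such that $\varrho\in L^\infty(0,T;L^3(\Omega))$. Let $\varrho_1,V>0$ satisfy
\begin{equation}\label{param}
\mathsf M^2:=\frac{V^2}{a\varrho_1^{\gamma-1}}\leq1,\qquad
\lambda:=\frac{\mu}{\varrho_1V}\leq\min\Big\{\frac{d_0}2,\,VT\Big\}.
\end{equation}
Let $\bpsi$ be a smooth vector field on $[0,T]\times\bar\Omega_\lambda$ such that $\bpsi=0$ on $\Gamma$ and $V^{-1}|\partial_t\bpsi|+|\nabla\bpsi|\leq A$. Let $\bw$ be a Lipschitz field equal to $\curl\bpsi$ on $\Gamma$ and to zero on $\partial\Omega\setminus\Gamma$. Then
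\begin{equation}\label{main3}
|W_T(\bw)|\leq c_0A\Big(\varrho_1V^2|\Gamma|T+\frac{D(T)}V+\mathsf M^2\big(Y+\mathcal M(\Omega)\big)+\mathcal M(\Omega_\lambda)\Big)+\mathcal R,
\end{equation}
where $c_0$ depends only on $\gamma,\nu_0$, and
$$
\mathcal R=\int_0^T\!\!\int_{\Omega_\lambda}\Big(|\partial_t\curl\bpsi|\,|\bmm|+|\nabla\curl\bpsi|\,\big(\varrho|\bu|^2+|\mathbb S|\big)\Big)dxdt .
$$
\end{thm}

The proof has two parts. In Sections \ref{S3} and \ref{S4} we show that, in a space-time cylinder, bounds on the pressure and the dissipation imply a bound on the kinetic energy which is uniform in the Mach number. In Section \ref{S5} we construct a solenoidal test field whose large gradients are confined to such cylinders.

Several tools come from earlier work. Potential estimates by radial test fields were developed for steady flows in \cite{FGS,PS}. Their combination with a trace inequality, and the weighted pressure estimate of Lemma \ref{wp}, follow Plotnikov \& Weigant, \cite{PW}. The bilinear estimate of Lemma \ref{pot2} is related to the Radon transform estimates of \cite{PW2}, to the compensated integrability of Serre, \cite{Se}, and to the projected determinant estimate of Liu \& Zhang, \cite{LZ}. The test field is a variant of the corrector of Kato, \cite{Ka}. The idea of letting the solution determine the local thickness of the wall layer is used in \cite{VY1}.

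\section{Notation and definitions. Auxiliary propositions}

{\bf Notation.} We write $B_s(y)$ for a ball in $\mathbb R^3$, and put $B_s=B_s(0)$, $Q_s=(-s,s)\times B_s$. The exponents
\begin{equation}\label{exps}
\beta=\max\{2-\gamma,0\},\quad
\theta=\frac14\min\{1,2\gamma-3\},\quad
\kappa=\min\Big\{2,\frac{3\gamma-2-2\theta}{\gamma+1}\Big\}
\end{equation}
satisfy $\beta<1/2$, $0<\theta\leq1/4$, and $\kappa>1$, because $\gamma>3/2$.

\begin{rmk}
The letter $c$ stands for constants depending only on $\gamma$ and $\nu_0$. In case {\rm(C)} we may assume that $L\geq h$, since the period can be replaced by any multiple of it.
\end{rmk}

In both configurations, integration by parts gives $\int_\Omega\nabla\bu:\nabla\bu^\top dx=\int_\Omega(\dv\bu)^2dx$. Hence
\begin{equation}\label{korn}
\int_0^T\!\!\int_\Omega\big(\mu|\nabla\bu|^2+\mu^{-1}|\mathbb S|^2\big)dxdt\leq cD(T).
\end{equation}
The Jacobian of the normal coordinates in $\Omega_{d_0}$ lies between $1/2$ and $2$. Together with the one dimensional Hardy inequality, this gives for $s\leq d_0$
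\begin{equation}\label{hardy}
|\Omega_s|\leq2s|\Gamma|,\qquad \int_{\Omega_s}d^{-2}|\bu|^2dx\leq16\int_{\Omega_s}|\nabla\bu|^2dx .
\end{equation}

\begin{definition}\label{eta}
For $\alpha>0$ and $0<\sigma<\ell$ put
$$
k(z)=\max\{|z|,\sigma\}^{-\alpha},\qquad \bet(z)=\big(k(z)-\ell^{-\alpha}\big)z\qquad\text{for }|z|<\ell,
$$
and $k=0$, $\bet=0$ for $|z|\geq\ell$.
\end{definition}

The field $\bet$ is Lipschitz, and in $B_\ell$ we have
\begin{equation}\label{deta}
\nabla\bet=\mathbb H-\ell^{-\alpha}\mathbb I,\qquad \mathbb H=k\,(\mathbb I-\alpha\mathbb E).
\end{equation}
Here $\mathbb E=|z|^{-2}z\otimes z$ for $|z|>\sigma$, and $\mathbb E=0$ for $|z|<\sigma$. We extend $\mathbb H$ by zero outside $B_\ell$.

{\bf Auxiliary lemmas.} The first lemma is a special case of the Maz'ya--Adams trace inequality, see \cite{AH,PW}.

\begin{lem}\label{trace}
Let $f\in L^1(B_2)$, $f\geq0$, and $\int_{B_2}f(x)|x-x_0|^{-1}dx\leq\Lambda$ for all $x_0\in\mathbb R^3$. Then
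$$
\int_{B_2}f|\bu|^2dx\leq c\Lambda\|\bu\|^2_{W^{1,2}(B_2)} .
$$
\end{lem}

\begin{proof}
Extend $\bu$ to a compactly supported element of $W^{1,2}(\mathbb R^3)$, and extend $f$ by zero. Then $|\bu|\leq c|x|^{-2}*|\nabla\bu|$. For $g=\min\{|\bu|,n\}$ we obtain
$$
\int g^2f\,dx\leq c\|\nabla\bu\|_{L^2}\big\||x|^{-2}*(gf)\big\|_{L^2}.
$$
The square of the last norm equals $c\iint (gf)(x)(gf)(y)|x-y|^{-1}dxdy$. This is at most $c\Lambda\int g^2f\,dx$, since $2g(x)g(y)\leq g(x)^2+g(y)^2$. It remains to let $n\to\infty$.
\end{proof}

\begin{lem}\label{matrix}
Let $\mathbb K_1,\mathbb K_2$ be nonnegative symmetric $3\times3$ matrices, and let $\mathbb A_i=(\tr\mathbb K_i)\mathbb I-\mathbb K_i$. If $\alpha\leq2$, then the matrix $\mathbb H$ in \eqref{deta} satisfies
$$
\tr(\mathbb A_2\mathbb H)\geq(2-\alpha)k\tr\mathbb K_2,\qquad
\tr(\mathbb K_1\mathbb A_2\mathbb H)+\tr(\mathbb K_2\mathbb A_1\mathbb H)\geq0 .
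$$
\end{lem}

This lemma is proved in the Appendix.

\section{Potential estimates}\label{S3}

In this section and the next we work under the following hypothesis.

\medskip
\noindent{\bf Hypothesis (H).} Let $J$ be an interval with $(-1,1)\subset J\subset(-2,2)$. The functions $\varrho\geq0$, $\bu$, $p$, $\mathbb S$ are defined in $J\times B_2$ and are extended by zero to $Q_2$. We assume that:
\begin{itemize}
\item[1.] $\varrho$ is weakly continuous on $J$ with values in $L^1(B_2)$, $\varrho|\bu|^2\in L^1(Q_2)$, and \eqref{mass} holds in $J\times B_2$;
\item[2.] for every Lipschitz field $\bxi$ with compact support in $Q_2$,
$$
\Big|\int_{Q_2}\big(\varrho\bu\cdot\partial_t\bxi+(\varrho\bu\otimes\bu+p\,\mathbb I-\mathbb S):\nabla\bxi\big)dxdt\Big|\leq\|\bxi\|_{L^\infty};
$$
\item[3.] for some $a\geq1$,
$$
p\geq a\varrho^\gamma,\qquad \int_{Q_2}p\,dxdt\leq a,\qquad \int_{Q_2}\big(|\bu|^2+|\nabla\bu|^2+|\mathbb S|^2\big)dxdt\leq1 .
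$$
\end{itemize}

It is essential that the constants below do not depend on $a$. Put
$$
K(r)=1+\int_{Q_r}\varrho|\bu|^2dxdt .
$$
Fix $1\leq r<R\leq2$ and set
$$
K=K(R),\qquad \delta=(R-r)/5,\qquad \ell=\delta a^{-1/3}\leq\delta .
$$
The letter $C$ denotes quantities bounded by $c\delta^{-N}$, where $N$ depends only on $\gamma$.

Take a Lipschitz function $0\leq\phi(t)\leq1$ which equals $1$ on $[-r,r]$, vanishes for $|t|\geq r+\delta$, and satisfies $|\phi'|\leq1/\delta$. Introduce the time averages
$$
\mathbb K=\int\phi\,\varrho\bu\otimes\bu\,dt,\qquad e=\tr\mathbb K,\qquad P=\int\phi\,p\,dt .
$$
Then $\mathbb K\geq0$, $\int_{B_R}e\,dx\leq K$, and $\int_{B_R}P\,dx\leq a$. Since $\int_{Q_2}\varrho^\gamma dxdt\leq1$, we also have $\int_{Q_R}\varrho|\bu|\,dxdt\leq cK$. The test field $\phi(t)\bxi(x)$ in (H) therefore gives
\begin{equation}\label{avg}
\Big|\int(\mathbb K:\nabla\bxi+P\dv\bxi)\,dx\Big|\leq2\|\nabla\bxi\|_{L^2}+CK\|\bxi\|_{L^\infty}
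\end{equation}
for every Lipschitz field $\bxi$ with compact support in $B_R$.

\begin{lem}\label{pot1}
For $y\in B_{r+2\delta}$ and $0<s\leq\delta$ we have
\begin{gather}
\int_{B_s(y)}P\,dx\leq C(K+as^3),\label{p1}\\
\int_{B_R}e(x)|x-y|^{\theta-1}dx\leq CK\ell^{\theta-1}.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
Take $\bet$ from Definition \ref{eta} with $\alpha=3$, $\sigma=s$, and with $2\delta$ in place of $\ell$. The field $\bxi=s^3\bet(x-y)$ and its gradient are bounded by $c$. In $B_{2\delta}(y)$ we have
$$
\dv\bxi=3\cdot\mathbf 1_{B_s(y)}-3s^3(2\delta)^{-3}.
$$
Thus \eqref{avg} gives \eqref{p1}. In particular,
\begin{equation}\label{cell}
\int_{B_\ell(y)}(P+e)\,dx\leq CK .
\end{equation}

Next take $\bxi=\bet(x-y)$ with $\alpha=1-\theta$ and $\sigma<\ell$. Then $\mathbb H\geq\theta k\,\mathbb I$ and $\|\bxi\|_{L^\infty}+\|\nabla\bxi\|_{L^2}\leq c$. From \eqref{deta}, \eqref{avg}, and \eqref{cell} we get
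$$
\theta\int k(x-y)(e+3P)\,dx\leq\ell^{\theta-1}\int_{B_\ell(y)}(e+3P)\,dx+CK\leq CK\ell^{\theta-1}.
$$
Letting $\sigma\to0$ bounds the part of the integral \eqref{p2} over $B_\ell(y)$. Outside this ball the kernel does not exceed $\ell^{\theta-1}$.
\end{proof}

The next lemma gains one more power of the distance for the pressure, on average with respect to the kinetic energy.

\begin{lem}\label{pot2}
We have
\begin{equation}\label{p3}
\int_{B_r}e(y)\int_{B_\ell(y)}P(x)|x-y|^{\theta-2}dx\,dy\leq CK^2\ell^{\theta-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $0\leq\chi\leq1$ equal $1$ in $B_r$, vanish outside $B_{r+\delta}$, and satisfy $|\nabla\chi|\leq1/\delta$. Put $\mathbb A=e\,\mathbb I-\mathbb K$, so that $0\leq\mathbb A\leq e\,\mathbb I$. Take $\bet$ with $\alpha=2-\theta$ and $\sigma<\ell$, and define
$$
\bxi(x)=\int\chi(y)\,\mathbb A(y)\,\bet(x-y)\,dy .
$$
This field is Lipschitz and vanishes outside $B_{r+2\delta}$. Since $|\bet(z)|\leq|z|^{\theta-1}$, estimate \eqref{p2} gives $\|\bxi\|_{L^\infty}\leq CK\ell^{\theta-1}$. Further, $|\nabla\bet(z)|\leq c|z|^{\theta-2}$, and for $y,y'\in B_2$
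$$
\int_{\mathbb R^3}|x-y|^{\theta-2}|x-y'|^{\theta-2}dx=c|y-y'|^{2\theta-1}\leq c|y-y'|^{\theta-1}.
$$
Hence $\|\nabla\bxi\|_{L^2}^2\leq CK^2\ell^{\theta-1}$, again by \eqref{p2}. Since $\ell\leq1\leq K$, the right side of \eqref{avg} is at most $CK^2\ell^{\theta-2}$.

The integral on the left side of \eqref{avg} equals
$$
\iint\chi(y)\tr\Big(\big(\mathbb K(x)+P(x)\mathbb I\big)\mathbb A(y)\nabla\bet(x-y)\Big)dxdy .
$$
We insert \eqref{deta}. By \eqref{cell}, the contribution of $\ell^{-\alpha}\mathbb I$ is at most $CK^2\ell^{\theta-2}$ in absolute value. By Lemma \ref{matrix}, the term containing $P$ and $\mathbb H$ is at least
\begin{equation}\label{goodterm}
\theta\iint\chi(y)e(y)P(x)k(x-y)\,dxdy .
\end{equation}
The remaining term is $\iint\chi(y)F(x,y)\,dxdy$, where
$$
F(x,y)=\tr\big(\mathbb K(x)\mathbb A(y)\mathbb H(x-y)\big),\qquad |F(x,y)|\leq c\,e(x)e(y)k(x-y).
$$
The function $\mathbb H$ is even, so Lemma \ref{matrix} gives $F(x,y)+F(y,x)\geq0$. Interchanging the variables, we find
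\begin{align*}
2\iint\chi(y)F(x,y)\,dxdy&=\iint\big(\chi(y)F(x,y)+\chi(x)F(y,x)\big)dxdy\\
&\geq\iint\big(\chi(x)-\chi(y)\big)F(y,x)\,dxdy\\
&\geq-C\int_{B_{r+2\delta}}\int_{B_R}e(x)e(y)|x-y|^{\theta-1}dxdy .
\end{align*}
By \eqref{p2}, the last expression is at least $-CK^2\ell^{\theta-1}$. Thus \eqref{goodterm} does not exceed $CK^2\ell^{\theta-2}$, and \eqref{p3} follows as $\sigma\to0$.
\end{proof}

\section{Local estimate of the kinetic energy}\label{S4}

\begin{prop}\label{local}
Under Hypothesis {\rm(H)},
$$
\int_{Q_1}\varrho|\bu|^2dxdt\leq c,
$$
where $c$ depends only on $\gamma$.
\end{prop}

We keep the notation of Section \ref{S3}. Let $C_1$ be twice the constant in \eqref{p3}, and put
$$
\mathcal G=\Big\{y\in B_r:\ \int_{B_\ell(y)}P(x)|x-y|^{\theta-2}dx\leq C_1K\ell^{\theta-2}\Big\}.
$$
By Lemma \ref{pot2} and the Chebyshev inequality,
\begin{equation}\label{badset}
\int_{B_r\setminus\mathcal G}e\,dx\leq K/2 .
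\end{equation}
On $\mathcal G$, the mass balance turns the time-averaged bounds into a bound valid at every moment of time.

\begin{lem}\label{massl}
For $y\in\mathcal G$, $0<s\leq\delta$, and $t\in I:=J\cap(-r,r)$ we have
\begin{equation}\label{morrey}
\int_{B_{s/2}(y)}\varrho(t,x)\,dx\leq CK^{2/(\gamma+1)}s^\kappa .
\end{equation}
\end{lem}

\begin{proof}
Denote by $P_s$ and $e_s$ the integrals of $P$ and $e$ over $B_s(y)$. We claim that
\begin{equation}\label{product}
P_s\leq CKa\,s^{2-\theta},\qquad P_se_s\leq CK^2a\,s^{3-2\theta}.
\end{equation}
If $s\leq\ell$, then the definition of $\mathcal G$ and \eqref{p2} give
$$
P_s\leq CK(s/\ell)^{2-\theta},\qquad e_s\leq CK(s/\ell)^{1-\theta}.
$$
Both $\ell^{\theta-2}$ and $\ell^{2\theta-3}$ are at most $\ell^{-3}=a\delta^{-3}$, so \eqref{product} follows. If $s\geq\ell$, then $as^3\geq\delta^3$, and \eqref{p1} gives $P_s\leq CKas^3$. Since $e_s\leq K$, we obtain \eqref{product} again.

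Let $0\leq g\leq1$ equal $1$ in $B_{s/2}(y)$, vanish outside $B_s(y)$, and satisfy $|\nabla g|\leq2/s$. By \eqref{mass}, the function $f(t)=\int\varrho g^2dx$ is absolutely continuous on $I$, and
$$
|f'|\leq\frac4s\,f^{1/2}\Big(\int_{B_s(y)}\varrho|\bu|^2dx\Big)^{1/2}.
$$
The H\"older inequality and the bound $p\geq a\varrho^\gamma$ give
$$
\int_If^\gamma dt\leq c\,s^{3\gamma-3}a^{-1}P_s .
$$
Since $|I|\geq2$, it follows from this and \eqref{product} that
$$
\inf_If\leq\big(CKs^{3\gamma-1-\theta}\big)^{1/\gamma}\leq CK^{2/(\gamma+1)}s^2 .
$$
Moreover, the Cauchy inequality yields
$$
\int_I\big|\big(f^{(\gamma+1)/2}\big)'\big|dt\leq\frac cs\Big(\int_If^\gamma dt\Big)^{1/2}e_s^{1/2}\leq CKs^{(3\gamma-2-2\theta)/2}.
$$
In view of \eqref{exps}, the last two estimates imply \eqref{morrey}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
A ball of radius $s\leq\delta/4$ that meets $\mathcal G$ lies in $B_{2s}(y)$ for some $y\in\mathcal G$. Larger balls can be covered by balls of radius $\delta/4$. Hence Lemma \ref{massl} gives
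$$
\int_{\mathcal G\cap B_s(x_0)}\varrho(t,x)\,dx\leq CK^{2/(\gamma+1)}\min\{s,1\}^\kappa
$$
for all $x_0\in\mathbb R^3$, $s>0$, and $t\in I$. As $\kappa>1$, summation over dyadic shells yields
$$
\int_{\mathcal G}\varrho(t,x)|x-x_0|^{-1}dx\leq CK^{2/(\gamma+1)}.
$$
We apply Lemma \ref{trace} to $\varrho(t)\mathbf 1_{\mathcal G}$, integrate over $I$, and add \eqref{badset}. Since $2/(\gamma+1)<1$, the Young inequality gives
$$
K(r)\leq\frac12K(R)+CK(R)^{2/(\gamma+1)}\leq\frac34K(R)+c(R-r)^{-N}.
$$
This holds for all $1\leq r<R\leq2$, with $c$ and $N$ depending only on $\gamma$. Choose $\vartheta\in(0,1)$ with $\vartheta^N>3/4$ and iterate along the radii $r_j=2-\vartheta^j$, $j\geq0$. Since $K(2)<\infty$, we obtain $K(1)\leq c$.
\end{proof}

\section{Estimates near the boundary. Proof of Theorem \ref{T3}}\label{S5}

Throughout this section the assumptions of Theorem \ref{T3} are in force. Introduce the weighted pressure
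$$
\mathcal P=\lambda^{\beta-1}\int_0^T\!\!\int_{\Omega_\lambda}d^{-\beta}p\,dxdt .
$$

\begin{lem}\label{wp}
We have
$$
\mathcal P\leq c\big(Y+\mathcal M(\Omega)+\varrho_1V^2|\Gamma|T+D(T)/V\big).
$$
\end{lem}

\begin{proof}
Let $\mathbf n=\chi(d)\nabla d$, where $0\leq\chi\leq1$ equals $1$ on $[0,d_0/2]$, vanishes on $[d_0,\infty)$, and satisfies $|\chi'|\leq2/d_0$. For $0<\sigma<\lambda$ put
$$
\bxi=g(d)\,\mathbf n,\qquad g(d)=\lambda^{\beta-1}\int_0^{\min\{d,\lambda\}}\max\{y,\sigma\}^{-\beta}dy .
$$
This field is Lipschitz and vanishes on $\partial\Omega$. Since $\beta<1/2$, we have $0\leq g\leq2$ and $\|\nabla\bxi\|^2_{L^2(\Omega)}\leq c|\Gamma|/\lambda$. Furthermore,
$$
(\varrho\bu\otimes\bu+p\,\mathbb I):\nabla\bxi=g'(d)\big(p+\varrho(\bu\cdot\nabla d)^2\big)+g\,(\varrho\bu\otimes\bu+p\,\mathbb I):\nabla\mathbf n .
$$
The integral of the absolute value of the last term is at most $cY$. In case (B) this follows from $|\nabla\mathbf n|\leq c/d_0$. In case (C) it follows from $\nabla\mathbf n=\chi'\mathbf e_3\otimes\mathbf e_3$.

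By \eqref{korn} and \eqref{param}, the viscous term in $W_T(\bxi)$ is at most
$$
c\big(\mu D(T)|\Gamma|T/\lambda\big)^{1/2}\leq c\big(D(T)/V+\varrho_1V^2|\Gamma|T\big).
$$
The terms at $t=0,T$ are at most $2\mathcal M(\Omega)$. It remains to use $W_T(\bxi)=0$ and to let $\sigma\to0$.
\end{proof}

We now measure length, velocity, time, and density in the units $\lambda$, $V$, $\lambda/V$, and $\varrho_1$, and keep the old notation. Then
$$
\mu=\lambda=V=\varrho_1=1,\qquad T\geq1,\qquad d_0\geq2,\qquad p\geq a\varrho^\gamma\ \text{ with }\ a=\mathsf M^{-2}\geq1 .
$$
Inequality \eqref{main3} is invariant under this change of units. By Lemma \ref{wp}, it suffices to prove that
\begin{equation}\label{goal}
|W_T(\bw)|\leq cA\mathcal B+\mathcal R,\qquad \mathcal B:=|\Gamma|T+D(T)+a^{-1}\mathcal P+\mathcal M(\Omega_1).
\end{equation}

{\bf Covering of the wall layer.} The Whitney construction, \cite[Ch.~VI]{St}, provides balls $B_{s_i}(x_i)$ with $s_i=d(x_i)/8\leq1/16$, whose doubles have bounded overlap. It also provides a subordinate smooth partition of unity on $\{0<d\leq1/4\}$. For each $i$ we cover $[0,T]$, with bounded overlap, by closed subintervals of length $2s_i$, and take a subordinate smooth partition of unity on $[0,T]$.

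Taking products, we obtain cylinders $Q=[t_0-s,t_0+s]\times B_s(x_0)$ with radii $s=s_Q$, and functions $\phi_Q\geq0$ supported in them, such that
$$
\sum_Q\phi_Q\leq1,\qquad \sum_Q\phi_Q=1\ \text{ in }[0,T]\times\Omega_{1/4},\qquad |\nabla_{t,x}^j\phi_Q|\leq cs_Q^{-j}\ \text{ for }j\leq2 .
$$
The cylinders
$$
Q^*=\big((t_0-2s,t_0+2s)\cap(0,T)\big)\times B_{2s}(x_0)
$$
lie in $(0,T)\times\Omega_1$ and have bounded overlap. On $Q^*$ we have $6s\leq d\leq10s$. Each $Q$ meets at most $c$ other cylinders, and their radii are comparable with $s_Q$. Let $\mathcal M_Q$ be the sum of the integrals $\int_{B_{2s}(x_0)}|\bmm(t)|\,dx$ over those $t\in\{0,T\}$ for which $|t-t_0|\leq2s$.

\begin{definition}\label{good}
A cylinder $Q$ is good if $s<1/64$ and
$$
\int_{Q^*}p\,dxdt\leq as^{4-\gamma},\quad
\int_{Q^*}\big(s^{-2}|\bu|^2+|\nabla\bu|^2+|\mathbb S|^2\big)dxdt\leq s^2,\quad
\mathcal M_Q\leq s^2 .
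$$
Otherwise it is bad.
\end{definition}

\begin{lem}\label{count}
We have $\sum_{Q\ \mathrm{bad}}s_Q^2\leq c\mathcal B$.
\end{lem}

\begin{proof}
There are at most $c|\Gamma|T$ cylinders with $s\geq1/64$. Since $s^{\gamma-2}\leq s^{-\beta}$, every other bad cylinder satisfies
$$
s^2\leq c\int_{Q^*}\big(a^{-1}d^{-\beta}p+d^{-2}|\bu|^2+|\nabla\bu|^2+|\mathbb S|^2\big)dxdt+\mathcal M_Q .
$$
We sum these inequalities and use the bounded overlap, \eqref{korn}, and \eqref{hardy}.
\end{proof}

\begin{lem}\label{flux}
Every good cylinder satisfies
$$
\int_Qd^{-1}\big(|\bmm|+\varrho|\bu|^2+|\mathbb S|\big)dxdt\leq cs_Q^2 .
$$
\end{lem}

\begin{proof}
In the variables $((t-t_0)/s,(x-x_0)/s)$, the functions $s\varrho$, $\bu$, $sp$, $s\mathbb S$ again satisfy the mass and momentum balances. By Definition \ref{good}, they satisfy Hypothesis (H) with $as^{1-\gamma}\geq1$ in place of $a$. The right side in item 2 of (H) accounts for the terms at $t=0,T$ in \eqref{W}, because $s^{-2}\mathcal M_Q\leq1$.

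Proposition \ref{local} gives $\int_Q\varrho|\bu|^2dxdt\leq cs^3$. The H\"older inequality and Definition \ref{good} give $\int_Q(\varrho+|\mathbb S|)\,dxdt\leq cs^3$. It remains to note that $|\bmm|\leq\varrho+\varrho|\bu|^2$ and $d\geq s$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\sigma<1/64$. Call a cylinder selected if it is good or if $s_Q<\sigma$. Put
$$
\zeta=\sum_{Q\ \mathrm{selected}}\phi_Q,\qquad
\bxi=\curl(\zeta\bpsi)=\zeta\curl\bpsi+\nabla\zeta\times\bpsi .
$$
The function $\zeta$ is smooth, equals $1$ near $\Gamma$, and is supported in the layer $d<1/4$. Hence $\bxi-\bw$ vanishes on $\partial\Omega$, and $W_T(\bw)=W_T(\bxi)$. As $\dv\bxi=0$, the pressure does not appear in $W_T(\bxi)$.

Let $\mathcal T$ be the union of the selected cylinders that meet an unselected one. Outside $\mathcal T$ the function $\zeta$ is locally constant. Since $|\bpsi|\leq Ad$ and $|\nabla_{t,x}^j\zeta|\leq cd^{-j}$, we have $|\bxi|\leq cA$ and
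$$
|\nabla_{t,x}\bxi-\zeta\nabla_{t,x}\curl\bpsi|\leq cAd^{-1}\mathbf 1_{\mathcal T}.
$$
Therefore
\begin{equation}\label{last}
|W_T(\bw)|\leq cA\int_{\mathcal T}d^{-1}\big(|\bmm|+\varrho|\bu|^2+|\mathbb S|\big)dxdt+cA\mathcal M(\Omega_1)+\mathcal R .
\end{equation}

Every unselected cylinder is bad. Hence, by Lemmas \ref{count} and \ref{flux}, the good cylinders forming $\mathcal T$ contribute at most $c\mathcal B$ to the integral in \eqref{last}.

The remaining cylinders forming $\mathcal T$ are bad and lie in $[0,T]\times\Omega_{9\sigma}$. By the Cauchy inequality and Lemma \ref{count}, their contribution is at most
$$
\int_0^T\!\!\int_{\Omega_{9\sigma}}d^{-1}\big(|\bmm|+\varrho|\bu|^2\big)dxdt+c\mathcal B^{1/2}\|\mathbb S\|_{L^2((0,T)\times\Omega_{9\sigma})} .
$$
This quantity tends to zero as $\sigma\to0$. Indeed,
$$
\int_{\Omega_1}d^{-1}\big(|\bmm|+\varrho|\bu|^2\big)dx\leq\big(\|\varrho\|_{L^2}+\|\varrho\|_{L^3}\|\bu\|_{L^6}\big)\|d^{-1}\bu\|_{L^2(\Omega_1)},
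$$
and the right side is integrable in time. This is the only use of the assumption $\varrho\in L^\infty(0,T;L^3)$. Letting $\sigma\to0$ in \eqref{last}, we obtain \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We return to the original units and put $c_1=\max\{1,4c_0\}$.

{\bf Proof of Theorem \ref{T1}.} We may assume that $\Pi<\infty$. Take
$$
V=c_1U,\qquad \varrho_1=\max\{\varrho_*(\Pi,V),\,4\mu/(hV)\},\qquad \bpsi=-x_3\mathbf e_2 .
$$
Then \eqref{param} holds for all large $T$. We have $\curl\bpsi=\mathbf e_1$, $A=1$, and $\mathcal R=0$. Put
$$
X_T=\varrho_1V^2|\Gamma|T\Big(1+\frac{\Pi_T}{a\varrho_1^\gamma}\Big)=\varrho_1V^2|\Gamma|T+\mathsf M^2Y .
$$

Consider first one of the approximating solutions in Definition \ref{adm}. Theorem \ref{T3} gives
\begin{equation}\label{c1}
U|W_T(\bw_0)|\leq\tfrac12D(T)+cUX_T+cU\mathcal M(\Omega).
\end{equation}
Since $\mathbf b=U(\mathbf e_1-\bw_0)$ and $|W_T(\mathbf e_1)|\leq\mathcal M(\Omega)$, inequalities \eqref{energy} and \eqref{c1} imply
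$$
E(T)+\tfrac12D(T)\leq E(0)+cUX_T+cU\mathcal M(\Omega).
$$
The last term is at most $\frac12(E(0)+E(T))+cMU^2$. After absorbing $\frac12E(T)$ and returning to \eqref{c1}, we get
\begin{equation}\label{c2}
D(T)+U|W_T(\bw_0)|\leq c\big(E(0)+MU^2+UX_T\big).
\end{equation}

Along the sequence in Definition \ref{adm}, the dissipation is lower semicontinuous and all other terms in \eqref{c2} converge. Hence \eqref{c2} holds for the admissible solution itself. We divide it by $UT|\Gamma|$ and let $T\to\infty$. Since $\Pi\leq a\varrho_1^\gamma$, we obtain $\tau+h\varepsilon/U\leq c\varrho_1V^2$, which gives \eqref{main1}. \qed

\medskip
For the second theorem we need the relative energy identity, cf.\ \cite{FJN,Su}, with the wall term retained. It is derived in the Appendix.

\begin{lem}\label{rel}
In case {\rm(B)}, every weak solution with $p=a\varrho^\gamma$ satisfies
\begin{multline*}
\mathcal E(t)-\mathcal E(0)=E(t)-E(0)+W_t(\bw)+\int_0^t\!\!\int_\Omega\mathbb S:\nabla\bw\,dxdt'\\
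-\int_0^t\!\!\int_\Omega\Big(\varrho(\bu-\bw)\otimes(\bu-\bw):\nabla\bw+\big(p(\varrho)-p'(\bar\varrho)(\varrho-\bar\varrho)-p(\bar\varrho)\big)\dv\bw\Big)dxdt'.
\end{multline*}
The absolute value of the last integral is at most $c\sup|\nabla\bw|\int_0^t\mathcal E\,dt'$.
\end{lem}

{\bf Proof of Theorem \ref{T2}.} Below, $o(1)$ denotes quantities that tend to zero as $\mu\to0$, uniformly in $t\in[0,T]$. The condition $\mathcal E(0)\to0$ implies that $M\to M_0$ and $E(0)\to E_0$. By \eqref{energy} and \eqref{korn}, $\|\mathbb S\|_{L^2((0,T)\times\Omega)}=o(1)$. If $A=0$, then $W_t(\bw)=0$, and the claim follows from Lemma \ref{rel} and the Gronwall inequality.

Let $A>0$ and $t\in(0,T]$. Take
$$
V=c_1A,\qquad \varrho_1=\max\{\varrho_*(\Pi_0,V),\,\mu/(V^2t)\},\qquad \bpsi=d\,\bw\times\nabla d .
$$
Then $\lambda=o(1)$, and \eqref{param} holds on $(0,t)$ for small $\mu$. On $\Gamma$ we have
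$$
\curl\bpsi=\bw,\qquad \partial_t\bpsi=0,\qquad |\nabla\bpsi|=|\bw|,\qquad |\nabla\curl\bpsi|\leq c(\Omega)\|\bw\|_{C^1}.
$$
Hence for small $\mu$, Theorem \ref{T3} applies to the approximating solutions on $(0,t)$, with $2A$ in place of $A$. The term containing the dissipation is then at most $D(t)/2$.

The energy bound gives $\int_{\Omega_\lambda}\varrho\,dx\leq(2\lambda|\Gamma|)^{1-1/\gamma}(cE(0)/a)^{1/\gamma}$ and $\int_\Omega|\bmm|\,dx\leq\sqrt{2ME(0)}$. Consequently the integrals of $\varrho$, $|\bmm|$, and $|\mathbb S|$ over the layer are bounded by quantities $o(1)$ that depend only on the data. We add \eqref{energy} to \eqref{main3} and pass to the limit along the sequence in Definition \ref{adm}. The quantities $E(t)$ and $D(t)$ are lower semicontinuous, while $W_t(\bw)$, $Y$, and the integral of $\varrho|\bu|^2$ over the layer converge. In the limit,
$$
Y+2\sqrt{2ME(0)}\leq c|\Gamma|T\,\Pi_0+o(1).
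$$
By the choice of $\varrho_1$,
$$
\mathsf M^2\Pi_0\leq\varrho_*(\Pi_0,V)V^2,\qquad \varrho_1V^2t\leq\varrho_*(\Pi_0,V)V^2T+\mu .
$$
Put $Z=\varrho_*(\Pi_0,A)A^3|\Gamma|T$. We arrive at
$$
E(t)+\tfrac12D(t)+W_t(\bw)\leq E(0)+cZ+c(\Omega)\sup_t\|\bw\|_{C^1}\int_0^t\!\!\int_{\Omega_\lambda}\varrho|\bu|^2dxdt'+o(1).
$$
Since $\int_{\Omega_\lambda}\varrho|\bu|^2dx\leq4\mathcal E+o(1)$, Lemma \ref{rel} now gives
$$
\mathcal E(t)+\tfrac12D(t)\leq cZ+G\int_0^t\mathcal E\,dt'+o(1).
$$
The Gronwall inequality yields \eqref{main2}. \qed

\appendix
\section{Proofs of Lemmas \ref{matrix} and \ref{rel}}

{\bf Proof of Lemma \ref{matrix}.} The first inequality follows from $\tr\mathbb A_2=2\tr\mathbb K_2$ and $\mathbb A_2:\mathbb E\leq\tr\mathbb K_2$.

The second expression is bilinear in $\mathbb K_1,\mathbb K_2$. We may therefore assume that $\mathbb K_i=\mathbf v_i\otimes\mathbf v_i$. Then it equals
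$$
|\mathbf v_2|^2\,\mathbf v_1\cdot\mathbb H\mathbf v_1+|\mathbf v_1|^2\,\mathbf v_2\cdot\mathbb H\mathbf v_2-2(\mathbf v_1\cdot\mathbf v_2)\,\mathbf v_1\cdot\mathbb H\mathbf v_2 .
$$
With $\mathbb I$ in place of $\mathbb H$, this is $2|\mathbf v_1\times\mathbf v_2|^2$. With $\boldsymbol\omega\otimes\boldsymbol\omega$ in place of $\mathbb H$, where $|\boldsymbol\omega|=1$, it is
$$
|(\boldsymbol\omega\cdot\mathbf v_1)\mathbf v_2-(\boldsymbol\omega\cdot\mathbf v_2)\mathbf v_1|^2=|\boldsymbol\omega\times(\mathbf v_1\times\mathbf v_2)|^2\leq|\mathbf v_1\times\mathbf v_2|^2 .
$$
Thus the expression is at least $(2-\alpha)k|\mathbf v_1\times\mathbf v_2|^2\geq0$. \qed

\medskip
{\bf Proof of Lemma \ref{rel}.} Since $\bar\varrho H'(\bar\varrho)-H(\bar\varrho)=p(\bar\varrho)$, we have
$$
\mathcal E=E-\int_\Omega\bmm\cdot\bw\,dx+\int_\Omega\varrho\Big(\frac{|\bw|^2}2-H'(\bar\varrho)\Big)dx+\int_\Omega p(\bar\varrho)\,dx .
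$$
We express the increment of the first integral by \eqref{W}, and that of the second by \eqref{mass}. The terms containing $\varrho$, other than the pressure, add up to the integral of
$$
\varrho(\bw-\bu)\cdot(\partial_t\bw+\bu\cdot\nabla\bw)-\varrho(\partial_t+\bu\cdot\nabla)H'(\bar\varrho).
$$
The Euler equations read
$$
\partial_t\bw+\bw\cdot\nabla\bw=-\nabla H'(\bar\varrho),\qquad(\partial_t+\bw\cdot\nabla)H'(\bar\varrho)=-p'(\bar\varrho)\dv\bw .
$$
Hence the above expression equals
$$
-\varrho(\bu-\bw)\otimes(\bu-\bw):\nabla\bw+\varrho\,p'(\bar\varrho)\dv\bw .
$$
Finally,
$$
\frac d{dt}\int_\Omega p(\bar\varrho)\,dx=\int_\Omega\big(p(\bar\varrho)-\bar\varrho p'(\bar\varrho)\big)\dv\bw\,dx .
$$
Adding these contributions gives the identity. The last assertion follows from $p=(\gamma-1)H$. \qed

\end{document}
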